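# Exactness, optimality and faces of the SONC cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all supports, with arbitrary sign constraints and no genericity assumption, on which every nonnegative polynomial or signomial is a sum of nonnegative circuits (SONC). This is the SONC analogue of Hilbert's 1888 theorem on sums of squares. We also prove that, on the positive orthant, the SONC cone is the largest scaling-invariant cone of nonnegative functions that can be modelled with second-order, power or exponential cones. Hence the same classification determines which sparse copositive cones are second-order representable. Finally, we describe all faces of the SONC cone and determine which are exposed, answering a question of Dressler, Liao and Roshchina.

## 1. Introduction

### 1.1 The problem

A *signomial* is a finite sum $f(x)=\sum c_\alpha X^\alpha$, where $X^\alpha=e^{\langle\alpha,x\rangle}$ and $\alpha,x\in\mathbb R^n$. For integer exponents it is a Laurent polynomial on the positive orthant.

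A *circuit* $C=(S,\beta)$ consists of an affinely independent set $S$ and an *inner point* $\beta=\sum_{\alpha\in S}\lambda_\alpha\alpha$, where $\lambda_\alpha>0$ and $\sum\lambda_\alpha=1$. We allow the trivial circuit $S=\{\beta\}$, and write $u^\lambda=\prod_{\alpha\in S}u_\alpha^{\lambda_\alpha}$. By the AM–GM inequality, the *circuit function*
$$\sum_{\alpha\in S}\frac{\lambda_\alpha}{u_\alpha}X^\alpha-\frac{1}{u^\lambda}X^\beta\qquad(u\in\mathbb R^S_{>0})$$
is nonnegative. A signomial is *SONC*, or equivalently SAGE, if it is a nonnegative combination of monomials and circuit functions [Re, IdW, CS, MCW].

A *signed support* is a pair $\mathcal A=(A_+,A_-)$ of finite subsets of $\mathbb R^n$ with $A_+\ne\emptyset$ and $A_-\subseteq\Delta:=\operatorname{conv}A_+$. Put $A=A_+\cup A_-$. Let $P(\mathcal A)$ be the cone of nonnegative signomials whose positive terms have exponents in $A_+$ and whose negative terms have exponents in $A_-$.

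The condition $A_-\subseteq\Delta$ loses nothing, since a nonnegative signomial has positive coefficients at the vertices of its Newton polytope. The two sets may overlap, so $P(A,A)$ consists of all nonnegative signomials supported on $A$.

Call $\mathcal A$ **exact** if every member of $P(\mathcal A)$ is SONC. The basic question about SONC certificates is which supports are exact.

### 1.2 Previous results

**Exactness.** Sufficient conditions are due to Iliman and de Wolff [IdW], Murray, Chandrasekaran and Wierman [MCW], and Wang [Wa]. The strongest results I know are the following two.

- Forsgård and de Wolff [FdW, Theorem 9.1] characterize exactness without sign constraints, assuming that all nontrivial circuits are full-dimensional.
- Feliu, Ferrer and Telek [FFT] prove that $\mathcal A$ is exact if it is nonseparable (defined below) and $A_-$ lies in the interior of $\Delta$. They call the characterization of exact signed supports "an important open question".

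**Representability.** SONC cones with integer exponents are second-order representable [Av]. Obstructions to representations by small cones were found by Fawzi [Fa], Averkov [Av], Saunderson [Sa] and Scheiderer [Sch]. Bodirsky, Kummer and Thom [BKT] characterize, in terms of sums of squares, the sparse nonnegativity cones that are spectrahedral shadows.

**Faces.** The extreme rays were determined in [KNT]. Faces defined by zeros were studied in [Dr], and the boundary in [FdW]. Dressler, Liao and Roshchina [DLR] characterized the exposed rays and asked for a description of all exposed faces.

### 1.3 New results

For $h:A_+\to\mathbb R$, let $\check h$ be the largest convex function on $\Delta$ that is at most $h$ on $A_+$. The *cells* of the *regular subdivision* induced by $h$ are the sets $\{\check h=\ell\}$, where $\ell$ is affine and $\ell\le h$ on $A_+$. The *carrier* of a point is the smallest cell containing it. As in [FFT], $\mathcal A$ is *nonseparable* if every regular subdivision has a cell containing $A_-$.

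For a face $G$ of $\Delta$, put $\mathcal A|_G=(A_+\cap G,A_-\cap G)$. The **constructible** signed supports form the smallest class satisfying three rules.

- **(R0)** Nonseparable supports are constructible.
- **(R1) Disjoint faces.** If $A_-$ is covered by pairwise disjoint proper faces $G_i$ of $\Delta$, and each $\mathcal A|_{G_i}$ is constructible, then so is $\mathcal A$.
- **(R2) Separation of variables.** Let $G$ be a proper face containing some, but not all, points of $A_-$. Suppose that $\operatorname{aff}G\cap\operatorname{aff}(A\setminus G)=\{p\}$ with $p\in G$. If
$$\mathcal A'=\big(A_+\cap G,\ (A_-\cap G)\cup\{p\}\big),\qquad \mathcal A''=\big((A_+\setminus G)\cup\{p\},\ A_-\setminus G\big)$$
are constructible, then so is $\mathcal A$.

A **three-dimensional lift** of a set $K$ is a representation
$$K=\pi\big(\mathcal L\cap(K_1\times\dots\times K_m)\big).$$
Here $\pi$ is affine, $\mathcal L$ is an affine subspace, and the $K_i\subseteq\mathbb R^3$ are closed convex cones definable in one o-minimal expansion of the real exponential field. The number $m$ is arbitrary. Since the real exponential field is o-minimal [Wi], this covers all formulations by linear, second-order, power, exponential and relative entropy constraints.

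**Theorem A (classification).** *For every signed support $\mathcal A$, the following are equivalent.*

*(a) $\mathcal A$ is exact.*

*(b) $P(\mathcal A)$ has a three-dimensional lift.*

*(c) In every regular subdivision, each connected component of the union of the carriers of the points of $A_-$ lies in a single cell.*

*(d) $\mathcal A$ is constructible.*

*If $A\subset\mathbb Q^n$, these conditions hold if and only if $P(\mathcal A)$ is second-order cone representable.*

**Corollary B.** *If $A_-\subseteq\operatorname{relint}\Delta$, then $\mathcal A$ is exact if and only if it is nonseparable. Deciding exactness of integer signed supports is coNP-complete, even when $|A_-|=2$.*

The first statement gives the converse of the theorem of [FFT].

**Example.** Consider the signed support of
$$X_1^{-2}-X_1+X_1^2+X_2-X_2^2+X_2^3.$$
Neither (R0) nor (R1) applies. It is exact by (R2), with $G$ the bottom edge and $p=0$. Now move the exponent $(0,2)$ to $(\varepsilon,2)$, with $\varepsilon>0$ small. Then (c) fails for the subdivision having $(0,1)$ as a vertex. So the perturbed nonnegativity cone has no three-dimensional lift.

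The implication (b)⇒(a) comes from an intrinsic characterization of SONC. Note that translating $x$ means rescaling the variables $X_i$.

**Theorem C (optimality).** *Let $K$ be a set of nonnegative signomials supported on a finite set $A$, and suppose that $K$ has a three-dimensional lift. If $K$ contains all translates $f(\cdot-y)$ of $f$, then $f$ is SONC. Consequently, the SONC cone is the largest translation-invariant subcone of $P(A,A)$ with a three-dimensional lift.*

Theorem D in §6 classifies exactness for polynomials on all of $\mathbb R^n$. Theorem E in §7 describes all faces and all exposed faces.

## 2. Duality and clusters

Fix $\mathcal A$, and let $I=A_+\sqcup A_-$ be the disjoint union. For $U\subseteq I$, write $U_\pm$ for its two parts. Circuits *of $\mathcal A$* have $S\subseteq A_+$ and $\beta\in A_-$, and are viewed as subsets of $I$.

Let $O\subset\mathbb R^I$ be the orthant of vectors that are nonnegative on $A_+$ and nonpositive on $A_-$. Each $c\in O$ defines a signomial $f_c$. Put $\widehat P=\{c\in O:f_c\ge0\}$.

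Let $\widehat{\mathcal C}\subseteq\widehat P$ be generated by the unit vectors $\delta_\alpha$ for $\alpha\in A_+$ and, for circuits $C$ of $\mathcal A$, the vectors
$$g_{C,u}=\sum_{\alpha\in S}\frac{\lambda_\alpha}{u_\alpha}\delta_\alpha-\frac1{u^\lambda}\delta_\beta .$$
Thus $\widehat{\mathcal C}$ is the sum of the rays $\mathbb R_{\ge0}\delta_\alpha$ and the finitely many cones
$$\Big\{c\in\mathbb R^C:\ c_S\ge0,\ \ 0\le-c_\beta\le\prod_{\alpha\in S}(c_\alpha/\lambda_\alpha)^{\lambda_\alpha}\Big\}.\tag{1}$$
These are closed and lie in $O$, so $\widehat{\mathcal C}$ is closed. By AM–GM its dual is
$$D=\{v:\ v\ge0\text{ on }A_+,\ \ v_\beta\le v^\lambda\text{ for all circuits of }\mathcal A\};$$
compare [KNT]. The equality case of AM–GM gives, for $v\in D$,
$$\langle g_{C,u},v\rangle=0\iff (v_S,v_\beta)=t\,(u,u^\lambda)\text{ for some }t\ge0.\tag{2}$$

The next lemma is a form of the cancellation-free decomposition theorem of [MCW, Wa].

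**Lemma 1.** *For $c\in O$, the following are equivalent:*

*(i) $c\in\widehat{\mathcal C}$;*

*(ii) $f_c$ is SONC;*

*(iii) $\sum_{a\in I}c_ae^{\varphi(a)}\ge0$ for every smooth convex $\varphi:\mathbb R^n\to\mathbb R$.*

*Proof.* Clearly (i) implies (ii). The sum in (iii) depends only on $f_c$, and linearly. It is nonnegative for monomials, and for circuit functions by AM–GM and convexity. So (ii) implies (iii).

Assume (iii). By smoothing, it holds for all convex $\varphi$. Let $v\in D$. To show $\langle c,v\rangle\ge0$, we may assume by continuity that $v>0$ on $A_+$. Put $h=\log v$ on $A_+$, and extend $\check h$ to a convex piecewise affine function $\varphi$ on $\mathbb R^n$. Then $e^\varphi\le v$ on $A_+$. Also $e^\varphi\ge v$ on $A_-$, because $\check h(\beta)$ is the minimum of $\sum\lambda_\alpha h(\alpha)$ over circuits with inner point $\beta$. Hence $\langle c,v\rangle\ge\langle c,e^\varphi\rangle\ge0$, which proves (i). ∎

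In particular, $\mathcal A$ is exact if and only if $\widehat P=\widehat{\mathcal C}$.

**Clusters.** For $h:A_+\to\mathbb R$, let $\bar h\in\mathbb R^I$ equal $h$ on $A_+$ and $\check h$ on $A_-$. A circuit is *$h$-optimal* if $\sum\lambda_\alpha h(\alpha)=\check h(\beta)$. The optimal circuits form a hypergraph on their union. Its connected components are the *$h$-clusters*. They are a signed relative of the sonc-complexes of [FdW].

By complementary slackness, a convex representation of $\beta$ attains $\check h(\beta)$ exactly when it uses only points $\alpha$ of the carrier of $\beta$ with $h(\alpha)=\check h(\alpha)$. Since $\beta$ is relatively interior to its carrier, every such $\alpha$ occurs in an optimal circuit for $\beta$. Two carriers meet exactly when they share a vertex. So clusters correspond to the components in (c), and (c) is equivalent to:

> **(c′)** For every $h$ and every $h$-cluster $U$, there is an affine $\ell$ with $\ell\le h$ on $A_+$ and $\ell=\bar h$ on $U$.

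**Evaluations.** For affine $\ell$ we have $\langle c,e^\ell\rangle=e^{\ell(0)}f_c(\nabla\ell)$. Let $Y$ be the closure of $\{e^\ell\}$ in $\mathbb R^I$. It is standard that $Y$ consists of $0$ and the vectors $e^\ell\mathbf 1_G$, where $G$ is a face of $\Delta$.

Indeed, $e^\ell\mathbf 1_G=\lim_{t\to\infty}e^{\ell-t\psi}$, where $\psi$ is affine, zero on $G$ and positive on $\Delta\setminus G$. Conversely, let $e^{\ell_k}\to w\ne0$, and let $G$ be the smallest face containing $\operatorname{supp}w$. The $\ell_k$ are bounded above on $\Delta$. They are bounded below at the barycenter of $\operatorname{supp}w$, which lies in $\operatorname{relint}G$. So a subsequence converges on $G$.

In particular, the truncation of a nonnegative signomial to a face is nonnegative. Moreover,
$$\widehat P^{\,*}=\operatorname{conv}Y+O.\tag{3}$$
No closure is needed in (3). The cone $\operatorname{conv}Y$ has a compact base, and it meets $-O$ only in $0$, since its nonzero elements are positive at some vertex of $\Delta$.

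## 3. Optimality: Theorem C and (a)⇔(b)

We factor a lift as in [GPT] and apply the factorization to the translates of one function. Torus orbits are also used in [BKT], whose 2-positive maps offer another approach to the second-order case. The key step here is a limit that makes an arbitrary definable factorization translation invariant.

We use three facts from o-minimality [vdD]:

- definable choice holds;
- a bounded definable function of one variable has a limit at infinity;
- a definable function is continuous on a dense open set.

A kernel $k(x,y)$ has *rank at most 3* if all $4\times4$ determinants $\det(k(x_a,y_b))$ vanish.

**Step 1: factorization.** Let $Q=\prod K_i$. Replace $Q$ by its smallest face containing $\mathcal L\cap Q$, and work in the span of that face. The face is a product of faces of the $K_i$. Each of these is definable, being the intersection of $K_i$ with a subspace. Now $\mathcal L$ meets the interior of $Q$.

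For each $x$, the affine function $w\mapsto\pi(w)(x)$ is nonnegative on $\mathcal L\cap Q$. Conic duality gives $b_0(x)\ge0$ and $b_i(x)\in K_i^*$ such that
$$\pi(w)(x)=b_0(x)+\sum_{i=1}^m\langle b_i(x),w_i\rangle\qquad(w\in\mathcal L).$$
For each $y$, choose $w(y)\in\mathcal L\cap Q$ with $\pi(w(y))=f(\cdot-y)$. Both choices can be made definably. Therefore
$$f(x-y)=\sum_{i=0}^m k_i(x,y),\tag{4}$$
where each $k_i$ is definable, nonnegative and of rank at most 3.

**Step 2: symmetrization.** For $z\in\mathbb R^n$, equation (4) gives
$$0\le k_i(x+tz,y+tz)\le f(x-y).$$
Hence $\lim_{t\to\infty}k_i(x+tz,y+tz)$ exists for all $x,y$. The limit kernels are definable, nonnegative, of rank at most 3, and satisfy (4). They are invariant under simultaneous translation along $z$, and they keep any translation invariance that the $k_i$ had.

Apply this to the $n$ coordinate directions in turn. The resulting kernels have the form $g_i(x-y)$. Thus $f=\sum g_i$, where each $g_i$ is definable and nonnegative, and its translates span a space of dimension at most 3.

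**Step 3: the summands.** Let $g\neq0$ be one of the $g_i$, and let $V$ be the span of its translates. The members of a basis of $V$ have a common point of continuity. Since $V$ is translation invariant, all its members are continuous everywhere. So translation is a continuous representation of $\mathbb R^n$ on $V$, given by exponentials of commuting matrices.

A joint eigenvector in $V\otimes\mathbb C$ is a multiple of some $e^{\langle a+ib,x\rangle}$. Then $e^{\langle a,x\rangle}\cos\langle b,x\rangle$ lies in $V$ and is definable, which forces $b=0$. Decomposing into generalized eigenspaces gives
$$g=\sum_\alpha p_\alpha(x)X^\alpha,\qquad \sum_\alpha(\deg p_\alpha+1)\le3,$$
with distinct real exponents and nonzero real polynomials $p_\alpha$.

We claim that, for a suitable $\alpha$,
$$g=p(x)X^\alpha+\sum_{\gamma\ne\alpha}b_\gamma X^\gamma,\qquad b_\gamma\ge0,\quad\deg p\le2,\quad\nabla^2p\succeq0.\tag{5}$$

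- With one exponent, $p$ is nonnegative of degree at most 2, so (5) holds.
- With two exponents $\alpha,\gamma$, we may assume that $p_\gamma$ is constant and $\deg p_\alpha\le1$. Going to infinity in direction $\gamma-\alpha$ shows that $p_\gamma\ge0$.
- With three exponents, all coefficients are constant. At least two exponents are vertices of the Newton polytope, and their coefficients are positive.

**Step 4: positivity.** For smooth convex $\varphi$, define a linear functional on exponential polynomials by
$$\Phi\big(p(x)X^\alpha\big)=\big(p(\partial)e^\varphi\big)(\alpha).$$
Take $g$ as in (5), and put $z=\nabla\varphi(\alpha)$. Since $\varphi(\gamma)\ge\varphi(\alpha)+\langle\gamma-\alpha,z\rangle$, we get
$$\Phi(g)=e^{\varphi(\alpha)}\Big(p(z)+\tfrac12\operatorname{tr}\big(\nabla^2p\,\nabla^2\varphi(\alpha)\big)\Big)+\sum_\gamma b_\gamma e^{\varphi(\gamma)}\ \ge\ e^{\varphi(\alpha)-\langle\alpha,z\rangle}g(z)\ \ge\ 0.$$
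Thus $\Phi(f)\ge0$ for every $\varphi$, and $f$ is SONC by Lemma 1.

Finally, the cones (1) are representable by three-dimensional power cones. When $\lambda$ is rational, they are representable by second-order cones [BN, Av]. So the SONC cone has the required lifts. Since $P(\mathcal A)$ is translation invariant, this proves Theorem C, the equivalence (a)⇔(b), and the last sentence of Theorem A. ∎

## 4. The subdivision criterion: (a)⇔(c)

### Exactness implies (c′)

Fix $h$ and an $h$-cluster $U$, and put $v=e^{\bar h}\in D$. By exactness and (3),
$$v=\sum_jw_j+s,\qquad w_j\in Y,\quad s\in O.$$
For an optimal circuit $C$, the vector $g_{C,v}\in\widehat P$ is orthogonal to $v$, hence to every summand. So $s$ vanishes on $C$, and by (2) each $w_j$ is proportional to $v$ on $C$.

Since $U$ is connected, $w_j=t_jv$ on $U$, where $t_j\ge0$ and $\sum t_j=1$. Keep only the indices with $t_j>0$, and write $w_j=t_je^{\ell_j}\mathbf 1_{G_j}$. Then $\ell_j=\bar h$ on $U$, and the face $G=\bigcap G_j$ contains $U$.

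Put $\ell=\sum t_j\ell_j$. On $A_+\cap G$ we have
$$e^\ell\le\sum_j t_je^{\ell_j}\le v=e^h.$$
Subtract from $\ell$ a large multiple of an affine function that is zero on $G$ and positive on $\Delta\setminus G$. The result is at most $h$ on $A_+$ and equals $\bar h$ on $U$. ∎

### Condition (c′) implies exactness

**Lemma 2.** *Assume (c′). Let $U\subseteq I$ have $U_-\ne\emptyset$, and suppose that $U$ contains every circuit whose inner point lies in $U$. Suppose also that, for some $h$, the $h$-optimal circuits with inner point in $U$ cover and connect $U$.*

*Then $\bar h$ is affine on $U$, and $U_+=A_+\cap G$ for a face $G$. If $U$ is an $h$-cluster, then $U=I\cap G$.*

*Proof.* Changing $h$ outside $U_+$ affects neither $\bar h|_U$ nor the optimal circuits with inner point in $U$. Set $h=-T$ outside $U_+$. Then $U$ still lies in a cluster. So some affine $\ell\le h$ agrees with $\bar h$ on $U$.

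Let $G$ be the smallest face containing $U_+$, and let $q$ be the barycenter of $U_+$. Then $q\in\operatorname{relint}G$, so $q=\sum_{\alpha\in A_+\cap G}\mu_\alpha\alpha$ with positive weights summing to 1. We have
$$\ell(q)\le\sum_\alpha\mu_\alpha h(\alpha),$$
and the left side does not depend on $T$. Letting $T\to\infty$ shows that $A_+\cap G=U_+$.

Finally, $U_-\subseteq G$. Every point of $A_-\cap G$ has an optimal circuit with $S\subseteq A_+\cap G$, so it lies in $U$ if $U$ is a cluster. ∎

Assume (c′). The cone $D$ is closed and pointed. So it suffices to show that every $v$ spanning an extreme ray of $D$ lies in $\widehat P^{\,*}$.

If $v$ vanishes on $A_+$, then $v\in O$ and we are done. Otherwise each $v_\beta$ equals the minimum of $v^\lambda$ over circuits with inner point $\beta$, since else $v\pm\varepsilon\delta_\beta\in D$. Hence $v\ge0$. Put $U=\operatorname{supp}v$. A point $\beta\in A_-$ lies in $U$ exactly when all its circuits have $S\subseteq U_+$.

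Choose $h$ with $h=\log v$ on $U_+$, so that $v=e^{\bar h}$ on $U$. Consider the hypergraph on $U$ formed by the optimal circuits with inner point in $U$. Multiplying $v$ by $1\pm\varepsilon$ on one component keeps it in $D$: equalities are preserved, and strict inequalities persist. Since $v$ is extreme, this hypergraph is connected.

If $U_-=\emptyset$, then $v\in O$. Otherwise Lemma 2 gives $U_+=A_+\cap G$, and hence $U_-=A_-\cap G$. It also gives $v=e^\ell\mathbf 1_G\in Y$ for some affine $\ell$. ∎

## 5. The structure theorem: (a)⇔(d)

### Constructible supports are exact

Nonseparable supports satisfy (c).

In (R1), every $f\in P(\mathcal A)$ is the sum of its nonnegative truncations to the $G_i$ and of positive terms. So (R1) preserves exactness. Such face decompositions appear in [MCW].

Rule (R2) resembles a 2-sum of matroids. We first check that $\mathcal A''$ is a signed support. Write $\beta\in A_-\setminus G$ as $\mu q+(1-\mu)r$, with $q\in G$ and $r\in\operatorname{conv}(A_+\setminus G)$. If $\mu>0$, then $q\in\operatorname{aff}(A\setminus G)$, so $q=p$.

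Translate the exponents so that $p=0$. Then $V_1=\operatorname{aff}G$ and $V_2=\operatorname{aff}(A\setminus G)$ are linear subspaces with $V_1\cap V_2=0$. Write $f\in P(\mathcal A)$ as $f_1+f_2$, where $f_1$ is the truncation to $G$. The two summands depend on independent variables, so
$$\inf f_1+\inf f_2\ge0.$$
Put $m=\inf f_1\ge0$. Then $f_1-m\in P(\mathcal A')$ and $f_2+m\in P(\mathcal A'')$. So (R2) preserves exactness. ∎

### Exact supports are constructible

Let $L\subseteq\mathbb R^I$ be the space of affine dependencies of $I$, and put $Z=L\cap O$. For a circuit $C$, put $r_C=\sum\lambda_\alpha\delta_\alpha-\delta_\beta$. Let $R\subseteq Z$ be the polyhedral cone generated by the $r_C$.

**Lemma 3.** *$\mathcal A$ is nonseparable if and only if $R=Z$.*

*Proof.* We may assume $A_-\ne\emptyset$.

Suppose that $\mathcal A$ is nonseparable, and let $\eta\in R^*$. With $h=\eta|_{A_+}$, we have $\eta\le\check h$ on $A_-$. Choose an affine $\ell\le h$ with $\ell=\check h$ on $A_-$. Then $\langle\eta,c\rangle\ge\langle\ell,c\rangle=0$ for all $c\in Z$. Hence $R=Z$.

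Conversely, suppose $R=Z$ and fix $h$. Let $q$ be the barycenter of $A_-$, and take a convex representation $q=\sum\mu_\alpha\alpha$ attaining $\check h(q)$. The vector
$$\sum_{\alpha\in A_+}\mu_\alpha\delta_\alpha-\frac1{|A_-|}\sum_{\beta\in A_-}\delta_\beta$$
lies in $Z=R$, and $\bar h\in R^*$. So $\check h(q)$ is at least the mean of $\check h$ over $A_-$. An affine minorant of $\check h$ touching it at $q$ must therefore touch it at every point of $A_-$. ∎

Let $\mathcal A$ be exact, so that (c′) holds. We induct on $|I|$. By (R0) and Lemma 3, we may assume $R\ne Z$.

**Step 1: reduction to one cluster.** For $h=0$ every circuit is optimal. By Lemma 2, the $0$-clusters have the form $I\cap G_i$. The faces $G_i$ cover $A_-$. They are pairwise disjoint, since they share no vertex.

Each $\mathcal A|_{G_i}$ is exact. If all $G_i$ are proper, induction and (R1) finish the proof. So assume that $I$ is a single $0$-cluster.

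Then $R$ spans $L$. Indeed, let $\eta$ be orthogonal to all $r_C$, and put $h=\eta|_{A_+}$. Every circuit is $h$-optimal and $\eta=\bar h$. By (c′), $\eta$ is affine, so $\eta\perp L$.

**Step 2: a facet of $R$.** The vector $\sum_Cr_C$ is interior to $R$ in $L$, and has no zero coordinate. Move from it towards a point of $Z\setminus R$. The segment leaves $R$ at a point with no zero coordinate.

Choose a facet of $R$ containing this point. Let $H$ be its span, a hyperplane of $L$, and let $\eta\in R^*$ be a normal. The circuits with $r_C\in H$ span $H$ and cover $I$.

Put $h=\eta|_{A_+}$. Then $\eta=\bar h$, and these circuits are precisely the $h$-optimal ones. Since $\eta$ is not affine, (c′) shows that $I$ splits into at least two $h$-clusters.

**Step 3: the face $G$.** The circuits of $\mathcal A$ connect $I$. So there are a circuit $C_0=(S_0,\beta_0)$ and an $h$-cluster $U$ with $S_0\cap U\ne\emptyset$ and $\beta_0\notin U$. From now on $\lambda$ denotes the weights of $C_0$. Put
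$$\mu=\langle\mathbf 1_U,r_{C_0}\rangle=\sum_{\alpha\in S_0\cap U}\lambda_\alpha>0.$$
The functional $\mathbf 1_U$ vanishes on $H$. So on $L$ it is a multiple of $\eta$, and the multiple is positive because $\mu>0$.

Hence $\langle\mathbf 1_U,r_C\rangle\ge0$ for all $C$. This means that every circuit with inner point in $U$ is contained in $U$. By Lemma 2, $U=I\cap G$ for a face $G$. This face contains a point of $A_-$ but not $\beta_0$.

**Step 4: the point $p$.** Define
$$p=\frac1\mu\sum_{S_0\cap U}\lambda_\alpha\alpha=\frac1\mu\Big(\beta_0-\sum_{S_0\setminus U}\lambda_\alpha\alpha\Big).$$
Then $p\in G\cap\operatorname{aff}(A\setminus G)$.

Any $p'\in\operatorname{aff}G\cap\operatorname{aff}(A\setminus G)$ gives a vector $c\in L$ with $\sum_{a\in U}c_a(1,a)=(1,p')$. Then $c-r_{C_0}/\mu$ lies in $L\cap\mathbf 1_U^\perp=H$. The space $H$ is spanned by circuits that lie inside $U$ or outside $U$. So the restriction of this vector to $U$ is an affine dependency, which gives $p'=p$.

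**Step 5: both pieces are exact.** Translate so that $p=0$, and let $V_1,V_2$ be as before. Put
$$k_1=\frac1\mu\sum_{S_0\cap U}\lambda_\alpha X^\alpha,\qquad k_2=\frac1\mu\Big(\sum_{S_0\setminus U}\lambda_\alpha X^\alpha-X^{\beta_0}\Big).$$
By AM–GM, $k_1\ge1=k_1(0)$ and $k_2\ge-1=k_2(0)$.

Write a member of $P(\mathcal A')$ as $f_1-m$, where $m\ge0$ and $f_1$ obeys the sign constraints of $\mathcal A|_G$. Then $f_1+mk_2\in P(\mathcal A)$, so it is SONC.

Apply to its exponents a linear map that fixes $V_1$ pointwise and kills $V_2$. This preserves SONC by Lemma 1(iii), because a convex function composed with a linear map is convex. The result is $f_1-m$. Hence $\mathcal A'$ is exact.

For a member $f_2+m$ of $P(\mathcal A'')$, use $f_2+mk_1$ and exchange the roles of $V_1$ and $V_2$. Hence $\mathcal A''$ is exact.

Both $U$ and $I\setminus U$ contain a circuit, so each has at least two elements. Both pieces are therefore smaller than $\mathcal A$. Induction and (R2) complete the proof of Theorem A. ∎

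### Proof of Corollary B

Unless $A_-=\emptyset$, rules (R1) and (R2) require a point of $A_-$ on a proper face. This proves the first statement.

Inexactness is certified by a height function violating (c′). It can be chosen rational of polynomial size, since the heights with given optimal circuits are defined by linear equations and inequalities of polynomial size each. Clusters can be found, and (c′) checked, by linear programming. So exactness is in coNP.

For hardness, take a digraph on $\{1,\dots,n\}$ with distinct vertices $s_1,t_1,s_2,t_2$. Deciding whether it has vertex-disjoint paths $s_1\to t_1$ and $s_2\to t_2$ is NP-complete [FHW]. We may assume that $t_1$ is reachable from $s_1$. Add all arcs into $s_1$ and out of $t_1$. This keeps the answer and makes the digraph strongly connected.

For an arc $a=(i,j)$, put $\chi_a=e_j-e_i$. Introduce two extra arcs $b_1=(t_1,s_2)$ and $b_2=(t_2,s_1)$. With $a$ ranging over the other arcs, set
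$$A_+=\{0\}\cup\{n\chi_a\},\qquad A_-=\{-\chi_{b_1},-\chi_{b_2}\}.$$
Strong connectivity gives $0\in\operatorname{relint}\Delta$. It also writes each $-\chi_{b_i}$ as a sum of fewer than $n$ vectors $\chi_a$. So $A_-\subset\operatorname{relint}\Delta$, and $\mathcal A$ is exact if and only if $R=Z$. This holds exactly when no extreme ray of $Z$ uses both negative points.

The cone $Z$ is isomorphic to the cone of nonnegative circulations $z$ satisfying
$$\sum_az_a\le n(z_{b_1}+z_{b_2}).$$
The extreme circulations are the simple cycles. Those through $b_1$ or $b_2$ satisfy this inequality strictly, and the others violate it. So the extreme rays of $Z$ are the cycles of the first kind, together with certain combinations of one cycle of each kind.

An extreme ray therefore uses both $b_1$ and $b_2$ exactly when some simple cycle does. This happens exactly when the disjoint paths exist. ∎

## 6. Polynomials on $\mathbb R^n$

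From now on $X\in\mathbb R^n$, the set $A\subset\mathbb N^n$ is finite, and $E=A\cap2\mathbb N^n$. Points of $A\setminus E$ are *odd*. We assume $A\subseteq\operatorname{conv}E$, since other exponents cannot occur in a nonnegative polynomial supported on $A$.

Circuits are now nontrivial, with $S\subseteq E$ and $\beta\in A$. The SONC cone $\mathcal C(A)$, as in [DLR], is generated by the monomials $X^\alpha$ for $\alpha\in E$ and the polynomials
$$g_{C,u}=\sum_{\alpha\in S}\frac{\lambda_\alpha}{u_\alpha}X^\alpha-\frac1{u_\beta}X^\beta .$$
Here $u_S>0$, $|u_\beta|=u^\lambda$, and $u_\beta>0$ if $\beta$ is even. As before,
$$\mathcal C(A)^*=\{v:\ v\ge0\text{ on }E,\ \ |v_\beta|\le v^\lambda\text{ for all circuits}\},$$
and for $v$ in this cone,
$$\langle g_{C,u},v\rangle=0\iff v|_C=tu\text{ for some }t\ge0.\tag{6}$$

The *blocks* of $A$ are the classes of the equivalence relation generated by lying in a common circuit. They are the $0$-clusters of $(E,A)$, with the two copies of each even point identified.

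**Theorem D.** *Every polynomial supported on $A$ and nonnegative on $\mathbb R^n$ is SONC if and only if both of the following hold:*

1. *the signed support $(E,A)$ is constructible;*
2. *in each block, the odd points are linearly independent modulo 2.*

*Proof.* Assume both conditions. By Theorem A and Lemma 2, each block equals $A\cap G$ for a face $G$ of $\operatorname{conv}E$. So a nonnegative $f$ is the sum of its truncations $f_G$ to these faces, and each $f_G$ is nonnegative.

By condition 2, changing the signs of some variables makes all odd coefficients of $f_G$ nonpositive. On the positive orthant, the result belongs to $P(E,A)$. By exactness and Lemma 1, it belongs to $\mathcal C(A)$. This cone is invariant under sign changes, so $f\in\mathcal C(A)$.

Conversely, assume that $\mathcal C(A)$ is the whole nonnegativity cone. Every $f\in P(E,A)$ satisfies $f(X)\ge f(|X|)\ge0$, so it is SONC. This gives condition 1.

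Fix a block $B$. Let $v$ equal $1$ on $B\cap E$, take arbitrary values $\pm1$ on $B\setminus E$, and vanish elsewhere. Then $v\in\mathcal C(A)^*$.

If $v=w+w'$ in this cone, then $w$ vanishes at the even points outside $B$, and hence at all points outside $B$. By (6), $w$ is proportional to $v$ on each circuit in $B$, and hence on $B$. So $v$ spans an extreme ray.

By assumption, the pointed cone $\mathcal C(A)^*$ is the closed conic hull of the evaluation vectors $(X^\alpha)_{\alpha\in A}$ with $X\in(\mathbb R\setminus0)^n$. Thus $v$ is a limit of positive multiples of such vectors. Every sign pattern on $B\setminus E$ is therefore attained by $(X^\beta)_\beta$, which is condition 2. ∎

The representability statement of Theorem A is specific to the orthant. For $A=\{0,1,3,4\}$, the cone of polynomials nonnegative on $\mathbb R$ is the intersection of two second-order representable cones, one for each half-line. Yet condition 2 fails.

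## 7. All faces and all exposed faces

Call $M\subseteq A$ *saturated* if $M=A\cap\operatorname{conv}(M\cap E)$, and put $\mathcal C(\emptyset)=\{0\}$. For saturated $M$ and $v\in\mathcal C(M)^*$, define
$$M(v)=A\cap\operatorname{conv}\{\alpha\in M\cap E:\ v_\alpha=0\}.$$
This is a saturated subset of $M$ on which $v$ vanishes.

Let $T(v)$ be the set of circuits in $M$ with $|v_\beta|=v^\lambda>0$. A subset $T\subseteq T(v)$ is *regular* if there is $\eta\in\mathbb R^A$ such that $\langle\eta,r_C\rangle$ is zero for $C\in T$ and positive for $C\in T(v)\setminus T$. Put
$$R(v,T)=\operatorname{cone}\{g_{C,v}:C\in T\}.$$

**Theorem E, part 1.** *The faces of $\mathcal C(A)$ are exactly the cones*
$$F=R(v_1,T_1)\oplus\dots\oplus R(v_k,T_k)\oplus\mathcal C(M_k),\tag{7}$$
*where $k\ge0$, $M_0=A$, $0\ne v_i\in\mathcal C(M_{i-1})^*$, $M_i=M(v_i)$, and $T_i\subseteq T(v_i)$ is regular. In particular, every face is the direct sum of a polyhedral cone and a SONC cone.*

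*Proof.* The face exposed by $v$ is generated by the generators that $v$ annihilates. Separating the cases $t>0$ and $t=0$ in (6) gives
$$\mathcal C(M)\cap v^\perp=R(v,T(v))\oplus\mathcal C(M(v)).\tag{8}$$
The two summands have disjoint supports.

Multiplying coordinates by $v$ sends $g_{C,v}$ to $r_C$. So the faces of the polyhedral cone $R(v,T(v))$ are the cones $R(v,T)$ with $T$ regular.

Faces of a direct sum are direct sums of faces, so every cone (7) is a face. Conversely, every proper face of $\mathcal C(M)$ lies in a face (8) with $v\ne0$, and then $M(v)\subsetneq M$. Induction on $|M|$ gives (7). ∎

Fix any presentation (7), and put $M=M_k$ and $T=\bigcup T_i$.

- Let $N$ be the set of points outside $M$ that are even or lie in a circuit of $T$.
- The *pieces* are the connected components of the hypergraph $(N,T)$, including isolated points.
- The circuits in $\bigcup_i(T(v_i)\setminus T_i)$ are called *discarded*.

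**Theorem E, part 2.** *The face $F$ is not exposed if and only if at least one of the following holds.*

- **(N1)** *Some circuit $(S,\beta)$ has $\beta\in N$ and $S\cap M\ne\emptyset$.*
- **(N2)** *There is a nonempty union $W$ of pieces such that every piece in $W$ contains the inner point of a discarded circuit contained in $W$.*

*Proof.* Call $M_{i-1}\setminus M_i$ the $i$-th *layer*, and let $u$ equal $v_i$ on it. Then $u$ is nonzero at every point of $N$, and each piece lies in one layer.

Suppose that $w$ exposes $F$. The even monomials in $F$ are those with exponent in $M$. So the zeros of $w$ in $E$ are exactly $M\cap E$. By (6), on each piece $U$ we have $w=t_Uu$ with $t_U>0$. In particular $w_\beta\ne0$ for $\beta\in N$, which excludes (N1).

Given $W$ as in (N2), choose a piece $U\subseteq W$ with $t_U$ largest. Let $C\subseteq W$ be a discarded circuit with inner point $\beta\in U$. Then
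$$|w_\beta|=t_Uu^\lambda\ge w^\lambda\ge|w_\beta|.$$
Equality forces $w=t_Uu$ on $C$, so $g_{C,u}\in F$. This is impossible, because $C$ is discarded and the $T_i$ are regular.

Conversely, suppose that neither condition holds. Since (N2) fails, we can remove pieces one at a time and so order them as $U_1,U_2,\dots$ with the following property: every discarded circuit with inner point in $U_j$ meets an earlier piece.

We now use rapidly decreasing weights, as in [DLR]. Choose $\Lambda>1$ with $\Lambda\lambda_\alpha>1$ for all weights of all circuits. Put $\theta=\Lambda^{-j}$ on $U_j$. Then $\langle\theta,r_C\rangle>0$ for every discarded circuit $C$ with inner point in $N$. Define
$$w_a=\tau^{\Lambda^{-i}}e^{\varepsilon\theta_a}u_a\quad\text{for $a\in N$ in layer $i$},\qquad w_a=0\quad\text{for }a\notin N,$$
where $\varepsilon>0$ is small and $\tau$ is large.

We check the inequality $|w_\beta|\le w^\lambda$ for each circuit $C=(S,\beta)$. If $\beta\notin N$, then $w_\beta=0$. So let $\beta\in N$ lie in layer $i$. Since (N1) fails, $w>0$ on $S$.

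*Case 1: $S$ meets an earlier layer.* Then $w^\lambda/|w_\beta|\to\infty$ as $\tau\to\infty$, by the choice of $\Lambda$. So the inequality is strict.

*Case 2: $S\subseteq M_{i-1}$.* Since $(v_i)_\beta\ne0$, all of $C$ lies in layer $i$. If $C\in T_i$, then $w$ is a positive multiple of $u$ on $C$, and equality holds. If $C$ is discarded, the inequality is strict because $\langle\theta,r_C\rangle>0$. If $C\notin T(v_i)$, it is strict for small $\varepsilon$.

Hence $w\in\mathcal C(A)^*$, with $M(w)=M$ and $T(w)=T$. For $C\in T$, the polynomial $g_{C,w}$ is a positive multiple of $g_{C,u}$. By (8), $w$ exposes $F$. ∎

For a monomial ray $\mathbb R_{\ge0}X^\gamma$, condition (N1) is exactly the criterion of [DLR]. Condition (N2) is a second obstruction, which does not occur for rays.

For example, take $A=\{0,2,4,6,8\}$, $v=\mathbf 1$ and $\eta_\alpha=|\alpha-4|$. These give the two-dimensional face spanned by $(1-X^2)^2$ and $X^4(1-X^2)^2$. Both of its rays are exposed. The face itself is not exposed, since every supporting functional that vanishes on it also vanishes on $X^2(1-X^2)^2$.
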